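\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ex}{Example}

\title{Drift analysis of the supermarket model and application to its convergence rate at every load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_n(\lambda)$ be the exponential rate at which the supermarket model with $n$ servers, $d\ge2$ choices and load $\lambda=1-\eps$ approaches equilibrium in total variation. We prove that $\gamma_n(\lambda)$ is of order $\min(\eps,n\eps^2)$ for all $n$ and $\lambda$, and we find its exact asymptotics in every heavy-traffic regime. It is equivalent to $n\eps^2/4$ when $n\eps\to0$, to the bottom of the spectrum of an explicit Schr\"odinger operator when $n\eps$ has a positive finite limit, and to $\eps$ times a non-constant log-periodic function of $\eps$ when $n\eps\to\infty$. At fixed load, it converges to the spectral gap of the linearized mean-field equation.
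\end{abstract}

\section{Introduction}

Let $d\ge2$ be a fixed integer, let $n\ge1$ and let $\lambda=1-\eps\in(0,1)$. Consider $n$ queues, each with an exponential server of rate one. Customers arrive according to a Poisson process of rate $n\lambda$. Each of them samples $d$ queues uniformly with replacement and joins the shortest, a tie going to the queue sampled first. This is the supermarket model \cite{VDK96,Mit01}. The queue lengths form an ergodic Markov process on $\N^n$, where $\N:=\{0,1,\ldots\}$, with transition kernels $P_t$ and invariant probability measure $\pi$. This paper is concerned with \emph{the convergence rate}
\begin{equation}\label{def-gamma}
\gamma_n(\lambda):=\sup\big\{c\ge0:\ \forall x\in\N^n,\ \|P_t(x,\cdot)-\pi\|_{TV}=O(e^{-ct})\big\},
\end{equation}
whose inverse is the relaxation time. For comparison, the rate is $(1-\sqrt\lambda)^2\sim\eps^2/4$ under uniform routing ($d=1$), and it is $n(1-\sqrt\lambda)^2\sim n\eps^2/4$ for a single server of speed $n$.

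For the $M/M/n$ queue, the asymptotics of the rate in the Halfin--Whitt regime are known and display a phase transition \cite{GG13,LK11}. These results use the birth-and-death structure. No such structure is available under load balancing: the process is not reversible in general, and $\pi$ is not explicit. For fixed $\lambda$, Luczak and McDiarmid \cite{LM06} proved mixing in time $O(\ln n)$ from suitable initial states, with constants depending on $\lambda$. Graham \cite{Gra05} proved that the linearized mean-field equation has a spectral gap $\gamma_\infty(\lambda)>0$. Mixing bounds with $\lambda\to1$ are given in \cite{BL12} for $d\to\infty$. For the shortest-queue system with two servers, the total variation distance is bounded by $O(\eps^{-3}t^{-1})$ in \cite{MM25}.

The heavy-traffic dynamics for fixed $d$ is less well understood (see \cite[Sec.~3.4]{BBLM17}). The closest work is that of Eschenfeldt and Gamarnik \cite{EG16}, who describe the short queues on bounded time intervals when $1/\eps=O(\sqrt n)$. Related heavy-traffic limits are studied in \cite{GW19,HM20,Kal26}. We have found no determination of $\gamma_n(\lambda)$ in the literature, even of its order of magnitude as $n\to\infty$ and $\lambda\to1$.

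This problem is solved here. We prove (Corollary~\ref{cor-order}) that there is a constant $C$, depending only on $d$, such that
\begin{equation}\label{intro-order}
\forall n\ge1,\ \forall\lambda\in(0,1),\qquad C^{-1}\min(\eps,n\eps^2)\le\gamma_n(\lambda)\le C\min(\eps,n\eps^2).
\end{equation}
Thus a second choice reduces the relaxation time from order $\eps^{-2}$ to order $\eps^{-1}$ as soon as $n\ge1/\eps$. More precisely, when $\eps\to0$ and $n$ depends on $\eps$ in any way, we have (Proposition~\ref{pro-main})
\begin{equation}\label{intro-sharp}
\gamma_n(\lambda)\sim
\begin{cases}
n\eps^2/4 & \text{if } n\eps\to0,\\[1mm]
\inf\mathrm{spec}\Big(-\dfrac1n\partial_y^2+\dfrac n4(p-\eps)^2-\dfrac12p'\Big) & \text{if } n\eps\to\theta\in(0,\infty),\\[2mm]
(d-1)\Big(\displaystyle\sum_{k\in\Z}d^k e^{-\eps d^k/(d-1)}\Big)^{-1} & \text{if } n\eps\to\infty.
\end{cases}
\end{equation}
The operator acts on $L^2(\R)$, and $p$ is the explicit decreasing function defined in (\ref{def-p}).

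In Section~\ref{sec-coupling}, $\gamma_n(\lambda)$ is related to the lifetime of one additional customer. Section~\ref{sec-drift} contains the drift inequalities. One of them controls the spread of the queue lengths. Another, based on a weighted entropy, shows that the fraction of idle servers may be replaced by the function $p$ of the mean queue length. In Section~\ref{sec-fixed} we deduce that $\gamma_n(\lambda)\to\gamma_\infty(\lambda)$ at fixed load. Formula (\ref{intro-sharp}) is proved in Section~\ref{sec-heavy}. There we obtain a one-dimensional limit for the mean queue length, differentiate it with respect to the initial state, and iterate the resulting estimate in a weighted-supremum norm, in the manner of \cite{MT93}. We end with the phase transition contained in the second line of (\ref{intro-sharp}), and with the example $d=2$.

The quantity (\ref{def-gamma}) should not be mistaken for a mixing time or for a Poincar\'e constant in $\ell^2(\pi)$. It is defined by letting $t\to\infty$ with $n$ fixed, so arbitrarily rare excursions may affect it. For this reason it cannot be read off a limit theorem on bounded time intervals, and our estimates have to cover the whole state space.

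\section{Coupling and lifetime of an additional customer}\label{sec-coupling}

For $x\in\N^n$, set $|x|:=\sum_ix_i$ and $\bar x:=|x|/n$. Let $e_i$ be the unit vectors, let $\mathbf1:=\sum_ie_i$, and let $x^{(i)}$ be $x$ with the coordinates $1$ and $i$ exchanged. Copies of the model are driven by the same arrivals, the same samples and the same rate-one service clocks. A ring at an empty queue has no effect.

Up to a permutation of the queues, the law of the process does not depend on how ties are broken. We denote by $\{X_t\}_{t\ge0}$ the version in which \emph{a tie goes to the largest index}, and by $\cL$ its generator. In this version queue $1$ loses all ties. Define
$$\tau:=\text{first time at which the clock of queue $1$ rings while this queue is empty}.$$

\subsection{From the lifetime to the convergence rate}

Let $\gamma_n^-(\lambda)$ be the supremum of the $c\ge0$ for which there is $C$ such that $\PP_x(\tau>t)\le Ce^{C|x|-ct}$ for all $x$ and $t$.

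\begin{pro}\label{pro-tau}
We have $\gamma_n(\lambda)\ge\gamma_n^-(\lambda)$. Conversely, for every $x\in\N^n$,
$$\gamma_n(\lambda)\le-\limsup_{t\to\infty}t^{-1}\ln\PP_x(\tau>t).$$
\end{pro}

We need the next lemma. Its first assertion is the standard coupling of the model (see \cite{LM06}).

\begin{lem}\label{lem-coupling}
\begin{enumerate}[(i)]
\item For both tie-breaking rules, two coupled copies $X,X'$ are such that $\|(X_t-X_t')^+\|_1$ is nonincreasing in $t$. In particular, the coupling preserves the coordinatewise order.
\item If $F$ is symmetric with at most exponential growth, then $\E_{x+e_1}F(X_t)=\E_xF(X_t+1_{\{\tau>t\}}e_1)$.
\item If $f\ge0$ is nondecreasing, then $u(x):=\E_x[f(|X_t|);\tau>t]$ is nondecreasing in $x$ and in $\lambda$. Moreover $u(x^{(i)})\ge u(x)$ when $x_i\ge x_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\le x'$. If an arrival joins queue $i$ in $x$, and if $x_i=x_i'$, then it also joins queue $i$ in $x'$. Hence each event preserves the order, and it does not increase $|x'|-|x|$. For arbitrary $x,x'$, apply this to $x'$ and $x\vee x'$ to get (i).

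An arrival joins queue $1$ in $x$ only if every other sampled queue is strictly longer. So the queue chosen in $x$ is always a shortest sampled queue in $x+e_1$. Therefore $X_t+1_{\{\tau>t\}}e_1$ is a version of the model starting from $x+e_1$, which gives (ii).

Both $X_t$ and $\tau$ increase with $x$ and when arrivals are added, which gives the first part of (iii). Next, each event concerns one level $k$: either an arrival joins a queue of length $k$, or the clock of such a queue rings. Its rate depends only on the unordered state. If queue $1$ has length $k$, the same is true of the probability that it is the queue concerned. So the processes starting from $x$ and $x^{(i)}$ can be built on the same sequence of such events, and merged when their first coordinates meet. Before this time at most one of these two coordinates moves at each event, and it moves by one unit. They cannot cross, and the last assertion follows.
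\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-tau}]
Couple two copies of the original model starting from $x$ and $x+e_1$. By (i), the probability that they differ at time $t$ is the difference of their mean sizes. By (ii), this equals $\PP_x(\tau>t)$. Let $0<c<\gamma_n^-(\lambda)$. By symmetry, adding customers one at a time gives $\|P_t(x,\cdot)-P_t(0,\cdot)\|_{TV}\le C|x|e^{C|x|-ct}$. The measure $P_1(0,\cdot)$ has all exponential moments, so $\|P_{t+1}(0,\cdot)-P_t(0,\cdot)\|_{TV}=O(e^{-ct})$. Summing gives $\gamma_n(\lambda)\ge c$.

For the converse, apply (ii) to $F(x):=\min(|x|,l)$ with $l:=\lceil t^2\rceil$:
$$\PP_x(\tau>t)\le l\,\|P_t(x+e_1,\cdot)-P_t(x,\cdot)\|_{TV}+\PP_x(|X_t|\ge l).$$
The last term is bounded by a Poisson tail and decays faster than any exponential in $t$.
\end{proof}

\subsection{Bound on the fluctuations of Lipschitz functions}

The following is a usual concentration bound for contracting chains (compare \cite{Luc08}).

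\begin{lem}\label{lem-conc}
If $F$ is $L$-Lipschitz for $\|\cdot\|_1$ with $L\le1$, then $\E_x\exp\big(F(X_t)-\E_xF(X_t)\big)\le\exp(2ntL^2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-coupling}(i), the jumps of the martingale $s\mapsto\E[F(X_t)\mid X_s]$ are bounded by $L$. They occur at rate at most $2n$. The associated exponential martingale gives the bound $\exp(2nt(e^L-1-L))$.
\end{proof}

\section{Drift properties of the supermarket model}\label{sec-drift}

In this section $C$ denotes constants depending only on $d$. For $k\in\Z$, let $s_k=s_k(x)$ be the fraction of queues of length at least $k$, and let $h_k:=1-s_k$. Thus $h_1$ is the fraction of idle servers, and $h_k=0$ for $k\le0$. For $k\ge1$, $s_k$ increases by $1/n$ at rate $n\lambda(s_{k-1}^d-s_k^d)$ and decreases by $1/n$ at rate $n(s_k-s_{k+1})$. Hence
\begin{equation}\label{flux}
\cL s_k=J_k-J_{k+1},\qquad \cL\bar x=J_1=h_1-\eps,\qquad\text{where } J_k:=\lambda s_{k-1}^d-s_k.
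\end{equation}

\subsection{Drift condition for the spread of the queues}

We use a pairwise form of the exponential potential of Peres, Talwar and Wieder \cite{PTW15}, with an extra term for queue $1$:
$$B(x):=\frac1{n^2}\sum_{i,j}\cosh\alpha(x_i-x_j)+\frac1n\sum_j\cosh\alpha(x_1-x_j).$$

\begin{pro}\label{pro-balance}
There exist $\alpha\in(0,1/2]$ and $c_1,C_1>0$, depending only on $d$, such that for $\lambda\ge1/2$
\begin{equation}\label{balance}
\forall x\in\N^n,\ \forall t\ge0,\qquad \E_xB(X_t)\le C_1+e^{-c_1t}B(x).
\end{equation}
\end{pro}

This $\alpha$ is fixed from now on. We also use $D(x):=\frac1n\sum_i(x_i-\bar x)^+=\frac1n\sum_i(\bar x-x_i)^+$, which is $(1/n)$-Lipschitz. By the inequalities of Jensen and Markov,
\begin{equation}\label{tails}
e^{\alpha D}\le2B,\qquad h_k\le2Be^{\alpha(k-\bar x)},\qquad s_k\le2Be^{\alpha(\bar x-k)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro-balance}]
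Rank the queues by decreasing length, and by increasing index among equal lengths. To the queue of rank $k$ attach the interval $((k-1)/n,k/n]$, and let $\xi(u)$ be its length for $u$ in this interval. An arrival joins the sampled queue of largest rank. So queue $i$ receives customers at rate $\lambda r_i$, where $r_i$ is the mean of $\rho(u):=du^{d-1}$ over its interval. If $x_i>x_j$, then $r_i\le r_j$ and server $i$ is busy. Therefore
$$\cL\cosh\alpha(x_i-x_j)\le-\tfrac\alpha2|r_i-r_j|\,|\sinh\alpha(x_i-x_j)|+C\alpha^2\cosh\alpha(x_i-x_j).$$
Let $\omega$ be the sum of the uniform probabilities on $(0,1]$ and on the interval of queue $1$. Set
$$c(u,v):=\cosh\alpha(\xi(u)-\xi(v)),\qquad \Sigma(u):=\int_0^1|\rho(u)-\rho(v)|\,|\sinh\alpha(\xi(u)-\xi(v))|\dd v.$$
Then $B=\iint c(u,v)\dd v\,\omega(\mathrm du)$ and $\cL B\le-\frac\alpha2\omega(\Sigma)+C\alpha^2B$.

Let $u\le1/2$. Since $\xi$ is nonincreasing,
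$$\int_u^1c(u,v)\dd v\le4\int_{3/4}^1c(u,v)\dd v\le1+C\Sigma(u),\qquad \int_0^uc(u,v)\dd v\le2\int_0^{1/2}\!\!\int_{1/2}^1c\le\iint c.$$
The mirror inequalities hold for $u>1/2$. Every pair $u<v$ satisfies $u\le1/2$ or $v>1/2$, so the first inequality and its mirror give $\iint c\le2+C\int_0^1\Sigma$. It follows that $B\le C(1+\omega(\Sigma))$, with $C$ independent of $\alpha$. For $\alpha$ small we obtain $\cL B\le-c_1B+C$, which gives (\ref{balance}).
\end{proof}

\subsection{Drift of a weighted entropy}

Let $q(h):=h-(1-(1-h)^d)/d$, so that $C^{-1}h^2\le q(h)\le Ch^2$ on $[0,1]$. Define
\begin{gather*}
G:=\sum_{k\ge1}d^{-k}h_k,\qquad R:=(d-1)\sum_{k\ge1}d^{-k}q(h_k),\qquad \Delta:=\sum_{k\ge1}d^{-k}(s_{k-1}^d-s_k)^2,\\
H:=\sum_{k\ge1}\frac{d^{-k}}n\sum_{ns_k<j\le n}\ln\frac{n+1}j,\qquad H_\lambda:=H+\frac{\ln(1/\lambda)}{d-1}(\bar x+G).
\end{gather*}
The function $H$ is a discrete form of $\sum_kd^{-k}(s_k\ln s_k-s_k+1)$. Up to the weights $d^{-k}$, this is the classical free energy of mass-action kinetics.

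\begin{pro}\label{pro-entropy}
Let $\eta:=\eps+1/n$. We have $0\le H\le G\le1$ and
\begin{subequations}
\begin{gather}
0\le\cL G-R+h_1\le(d-1)\eps G,\label{LG}\\
\cL H\le-\Delta/4+C\eta(\eta+G),\label{LH}\\
\cL H_\lambda\le-\frac12\sum_{k\ge1}d^{-k}J_k^2+\frac Cn.\label{LHl}
\end{gather}
\end{subequations}
\end{pro}

The errors due to the discreteness of $s_k$ are handled by an elementary inequality.

\begin{lem}\label{lem-log}
Let $P,Q\in(0,1]$, $J\in[-Q,P]$ and $r:=|J-(P-Q)|$. Then
$$J\ln(P/Q)\ge\tfrac12J^2-\tfrac12r^2-r\min\big(1,r/(P\wedge Q)\big).$$
\end{lem}

\begin{proof}
If $J(P-Q)\ge0$, the left side is at least $J(P-Q)\ge(J^2-r^2)/2$. Otherwise $|J|+|P-Q|=r$ and $|J|\le P\wedge Q$, and it suffices to use $|\ln(P/Q)|\le|P-Q|/(P\wedge Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-entropy}]
The numbers $\ln((n+1)/j)$, $1\le j\le n$, decrease with $j$ and have mean at most $1$. Hence $H\le G$. From (\ref{flux}) and a summation by parts,
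\begin{equation}\label{LG-exact}
\cL(\bar x+G)=(d-1)\sum_{k\ge1}d^{-k}J_k=R-\eps+\eps(d-1)\sum_{k\ge1}d^{-k}(1-s_{k-1}^d).
\end{equation}
This gives (\ref{LG}), since $1-s_{k-1}^d\le dh_{k-1}$.

Set $\sigma_k:=(ns_k+1)/(n+1)$, so that $\sigma_0=1$ and $0\le\sigma_k-s_k\le1/n$. An increase of $s_k$ changes $nd^kH$ by $\ln\sigma_k$. A decrease changes it by at most $-\ln\sigma_k+1/(ns_k)$. Since $(s_k-s_{k+1})/s_k\le h_{k+1}$, another summation by parts gives
$$\cL H\le-\sum_{k\ge1}d^{-k}J_k\ln\frac{\sigma_{k-1}^d}{\sigma_k}+\frac{dG}n.$$
Apply Lemma~\ref{lem-log} with $P:=\sigma_{k-1}^d$ and $Q:=\sigma_k$. Here $r\le C\eta$. Distinguishing whether $h_k\le1/2$ or not, we get $\min(1,r/(P\wedge Q))\le2h_k+2^dr$. As $J_k^2\ge\frac12(s_{k-1}^d-s_k)^2-\eps^2$, this proves (\ref{LH}).

By (\ref{LG-exact}), $\cL H_\lambda$ satisfies the last displayed bound with $\lambda\sigma_{k-1}^d$ in place of $\sigma_{k-1}^d$. For this choice of $P$ we have $r\le C/n$, and (\ref{LHl}) follows.
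\end{proof}

\subsection{Analysis of the effective idle rate}

According to (\ref{LG}), $h_1$ may be replaced by $R$ in long time averages. We now show that $R$ is nearly a function of $\bar x$ when $\Delta$ is small. For $z\in\R$, consider the probability distribution on $\Z$ with tails $\exp(-d^{k-z})$, $k\in\Z$. This is the shape conjectured in \cite{EG16} for the stationary state. Its mean is
$$M(z):=\sum_{k\ge1}e^{-d^{k-z}}-\sum_{k\le0}\big(1-e^{-d^{k-z}}\big).$$
We have $M(z+1)=M(z)+1$ and $M'=\Theta\ln d$, where $\Theta(z):=\sum_{k\in\Z}d^{k-z}e^{-d^{k-z}}$ is positive and $1$-periodic. So a smooth function $p$ is defined on $\R$ by
\begin{equation}\label{def-p}
p(M(z)):=(d-1)\,d^{-z}.
\end{equation}
It satisfies $p(y+1)=p(y)/d$ and $-(p'/p)(M(z))=1/\Theta(z)$.

\begin{pro}\label{pro-idle}
We have
\begin{equation}\label{R-rough}
C^{-1}d^{-\bar x-2D}\le R\le C\big(\Delta+d^{-\bar x+CD}\big).
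\end{equation}
Moreover, for any $\beta,\delta>0$ there is $C_{\beta,\delta}$, independent of $n$, such that
\begin{equation}\label{R-sharp}
B(x)\le\beta\quad\Longrightarrow\quad|R-p(\bar x)|\le\delta d^{-\bar x}+C_{\beta,\delta}\,\Delta.
\end{equation}
\end{pro}

The contribution of the short queues is controlled by an inequality of Hardy type.

\begin{lem}\label{lem-hardy}
There is $h_*>0$, depending only on $d$, such that $h_l\le h_*$ implies $\sum_{k\le l}d^{-k}h_k^2\le C(d^{-l}h_l^2+\Delta)$.
\end{lem}

\begin{proof}
Choose $h_*$ such that $1-(1-h)^d\ge d^{3/4}h$ on $[0,h_*]$. For $k\le l$ we then have $d^{3/4}h_{k-1}\le h_k+|s_{k-1}^d-s_k|$. Take $\ell^2$-norms over $k\le l$ with weights $d^{-k}$. This gives $d^{1/4}(\|h\|-d^{-l/2}h_l)\le\|h\|+\Delta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-idle}]
By Markov's inequality, $h_l\ge1/2$ for $l:=\lfloor\bar x+2D\rfloor+1$, and $h_l\le h_*$ for $l:=\lfloor\bar x-D/h_*\rfloor$. With Lemma~\ref{lem-hardy}, this gives (\ref{R-rough}).

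Suppose that (\ref{R-sharp}) fails for some $\beta,\delta$. By (\ref{R-rough}) and (\ref{tails}), there is then a sequence of states, of any dimensions, with $B\le\beta$, $d^{\bar x}\Delta\to0$ and $d^{\bar x}|R-p(\bar x)|>\delta$. The sums defining $R$ and $\Delta$ may be taken over $\Z$. Subtracting $\lfloor\bar x\rfloor$ from all the coordinates multiplies $R$, $\Delta$, $p(\bar x)$ and $d^{-\bar x}$ by the same factor. So we may assume that $\bar x\in[0,1)$.

Along a subsequence each $s_k$ converges. By (\ref{tails}), the limits are the tails of a distribution on $\Z$ whose mean is $\lim\bar x$. They satisfy $s_k=s_{k-1}^d$ for all $k$, so they equal $\exp(-d^{k-z})$ for some $z$. By Lemma~\ref{lem-hardy}, $\limsup\sum_{k\le l}d^{-k}h_k^2\le Cd^{\,l-2z}$ when $-l$ is large. We can therefore pass to the limit in the series $R$. In the limit $q(h_k)=h_k-h_{k+1}/d$, and the series telescopes:
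$$R\longrightarrow(d-1)\lim_{k\to-\infty}d^{-k}\big(1-e^{-d^{k-z}}\big)=(d-1)d^{-z}=p(M(z)).$$
This is a contradiction.
\end{proof}

\section{Convergence rate at fixed load}\label{sec-fixed}

The equations $J_k=0$, $k\ge1$, have the unique solution $s_k^*:=\lambda^{(d^k-1)/(d-1)}$. Set $\lambda_k:=\lambda d(s_k^*)^{d-1}=d\lambda^{d^k}$, and consider the generator of a birth-and-death process killed at $0$:
$$\forall k\ge1,\quad \cA\phi(k):=\lambda_k\big(\phi(k+1)-\phi(k)\big)+\phi(k-1)-\phi(k),\qquad\phi(0):=0.$$
Its adjoint is the linearization of the mean-field equation at $s^*$. The operator $-\cA$ is bounded and self-adjoint with respect to the finite measure $\{\lambda_1\cdots\lambda_{k-1}\}_{k\ge1}$, and the bottom $\gamma_\infty(\lambda)$ of its spectrum is positive \cite{Gra05}.

\begin{pro}\label{pro-fixed}
For every $\lambda\in(0,1)$, we have $\lim_n\gamma_n(\lambda)=\gamma_\infty(\lambda)$.
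\end{pro}

\begin{proof}
Write $\gamma_\infty:=\gamma_\infty(\lambda)$ and fix $\delta\in(0,\gamma_\infty/3)$. Let $\phi_+(k)$ be the exponential moment of order $\gamma_\infty-\delta$ of the lifetime of the birth-and-death process starting from $k$. It is finite because the constants are square integrable. We have $\phi_+\ge1$ and $\cA\phi_+\le-(\gamma_\infty-\delta)\phi_+$. Since $\lambda_k$ decreases, the passage time from $k+1$ to $k$ is stochastically smaller than that from $1$ to $0$. Hence $1\le\phi_+(k+1)/\phi_+(k)\le\phi_+(1)$.

Let $\phi_-$ be the positive principal eigenvector of $\cA$ restricted to $\{1,\ldots,l\}$, extended by zero. For $l$ large, $\cA\phi_-\ge-(\gamma_\infty+\delta)\phi_-$. For $A>0$, define
$$V_\pm(x):=\phi_\pm(x_1+1)\,e^{\pm AH_\lambda(x)}.$$
The generator of $X$ killed at time $\tau$ is $\cL^\tau:=\cL-1_{\{x_1=0\}}$. With $k:=x_1+1$, queue $1$ has rank $ns_k+1$, so its arrival rate is $\lambda ds_k^{d-1}+O(1/n)$. The jumps of $H_\lambda$ are $O(\ln n/n)$ and occur at rate at most $2n$. Hence (\ref{LHl}) gives, uniformly on $\{V_\pm>0\}$,
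$$\pm\Big(\frac{\cL^\tau V_\pm}{V_\pm}+\gamma_\infty\Big)\le\delta+C_\delta\sup_k|s_k-s_k^*|-\frac A2\sum_{k\ge1}d^{-k}J_k^2+O\Big(\frac{\ln^2n}n\Big),$$
where $C_\delta$ does not depend on $A$.

If $\sum_kd^{-k}J_k^2\to0$, then $s_k\to s_k^*$ for each $k$ by induction, and uniformly in $k$ by monotonicity. So we can fix $A$ such that the right side is at most $3\delta$ for all large $n$. Where $V_-=0$, we have $\cL^\tau V_-\ge0$. Now $1\le V_+\le Ce^{C|x|}$, so $\gamma_n^-(\lambda)\ge\gamma_\infty-3\delta$. Also $V_-$ is bounded and $V_-(0)>0$, so $\PP_0(\tau>t)\ge C^{-1}e^{-(\gamma_\infty+3\delta)t}$. We conclude with Proposition~\ref{pro-tau}.
\end{proof}

\section{Convergence rate in heavy traffic}\label{sec-heavy}

\begin{pro}\label{pro-main}
Consider any sequence of pairs $(n,\eps)$ such that $\eps\to0$ and $n\eps\to\theta\in[0,\infty]$. Then (\ref{intro-sharp}) holds, and $\gamma_n^-(\lambda)\sim\gamma_n(\lambda)$.
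\end{pro}

The case $\theta=0$ contains the classical heavy-traffic regime, where $n$ is fixed. The case $0<\theta<\infty$ is the non-degenerate slowdown regime. The case $\theta=\infty$ contains the Halfin--Whitt regime.

\begin{cor}\label{cor-order}
The bounds (\ref{intro-order}) hold.
\end{cor}

\begin{proof}
In each case of (\ref{intro-sharp}), the right side is of order $\min(\eps,n\eps^2)$ (see Subsection~\ref{sub-proof}). By extraction of subsequences, there is $\eps_0>0$ such that (\ref{intro-order}) holds for both $\gamma_n$ and $\gamma_n^-$, for all $n$ and all $\eps\le\eps_0$. For $\eps>\eps_0$, Lemma~\ref{lem-coupling}(iii) gives $\gamma_n(\lambda)\ge\gamma_n^-(1-\eps_0)$. Finally $\gamma_n(\lambda)\le1$, since $\PP_x(\tau>t)\ge e^{-t}$.
\end{proof}

Until the end of Subsection~\ref{sub-proof}, limits are taken along the sequence of Proposition~\ref{pro-main}. Set
$$m:=\lfloor\log_d(1/\eps)\rfloor,\qquad(\kappa,\nu):=\begin{cases}(1,1/\theta)&\text{if }\theta>0,\\(n\eps,1)&\text{if }\theta=0,\end{cases}\qquad y(x):=\kappa(\bar x-m).$$
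Then $\kappa/(n\eps)\to\nu$ and $\kappa/n\to0$. It is enough to work along subsequences, so we assume that $d^{-m}/\eps\to a\in[1,d]$ and that $\kappa m$ has a limit in $[0,\infty]$. Fix $T\ge1$ and set
$$t_*:=T/(\kappa\eps),\qquad \widehat X_t:=X_{t/(\kappa\eps)},\qquad Y_t:=y(\widehat X_t),\qquad I_t:=\eps^{-1}\int_0^th_1(\widehat X_s)\dd s.$$
By (\ref{flux}),
\begin{equation}\label{semi}
Y_t=Y_0-t+N_t+I_t,\qquad\langle N\rangle_t=\frac\kappa{n\eps}(2-\eps)t-\frac\kappa nI_t,
\end{equation}
where $N$ is a martingale with jumps of size $\kappa/n$. The brackets are uniformly Lipschitz, so the processes $N$ are tight with continuous limit points. If $I_T$ is tight, then $N$ converges in law to $\sqrt{2\nu}\,W$, where $W$ is a standard Brownian motion \cite[Th.~7.1.4]{EK86}.

\subsection{Limit of the mean queue length}

For $\theta>0$, let $Z$ be the solution of
$$Z_t=y-t+\sqrt{2\nu}\,W_t+\ell_t,\qquad\ell_t:=\int_0^tap(Z_s)\dd s.$$
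Since $p$ is smooth, positive and decreasing, this solution is global and depends continuously on the driving path. For $\theta=0$ and $y\ge0$, let $Z$ be given by the same equation with $\ell_t:=\sup_{s\le t}(s-y-\sqrt2W_s)^+$, that is with reflection at $0$.

A sequence of initial states $x$ is called \emph{admissible, with limit $y$}, if $B(x)$ is bounded and $y(x)\to y\in\R$, with $y\ge0$ when $\theta=0$.

\begin{pro}\label{pro-limit}
For admissible initial states, $(Y,I)$ converges in law to $(Z,\ell)$, uniformly on $[0,T]$.
\end{pro}

We first strengthen the bound on $D$ given by (\ref{balance}) and (\ref{tails}). For $\beta\ge1$, set $D_\beta:=1+\alpha^{-1}\ln(2C_1+2\beta)$. Note that
\begin{equation}\label{sizes}
\lim\kappa m>0\quad\Longrightarrow\quad1/\kappa=O(m),\qquad\eta=O(m\eps).
\end{equation}

\begin{lem}\label{lem-D}
Assume that $\lim\kappa m>0$. Uniformly in $t\ge0$ and in the states such that $B(x)\le\beta$, we have $\PP_x(D(X_t)>D_\beta)=O(\eps^3)$ and $\PP_x(D(X_{t_*})>D_1)=O(\eps^3)$.
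\end{lem}

\begin{proof}
Let $r:=\min(t,3c_1^{-1}\ln(1/\eps))$. By (\ref{balance}), (\ref{tails}) and Jensen's inequality,
$$\E[D(X_t)\mid X_{t-r}]\le\alpha^{-1}\ln\big(2C_1+2e^{-c_1r}B(X_{t-r})\big).$$
If $r=t$, this is at most $D_\beta-1$. If $r<t$, which eventually holds for $t=t_*$, it is at most $D_1-1$ outside an event of probability $O(\eps^3)$. Apply Lemma~\ref{lem-conc} on $[t-r,t]$ to $F:=3\ln(1/\eps)D$. Here $2nrL^2=O(m^3/n)\to0$. So $D(X_t)$ exceeds its conditional mean by $1$ with probability $O(\eps^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-limit}]
For $\theta=0$ we use the following fact. Let $Y=\xi+I$, where $I$ is continuous and nondecreasing with $I_0=0$. Then
\begin{equation}\label{skor}
Y\ge-\delta\ \text{ and }\ \int1_{\{Y>\delta\}}\dd I\le\delta\quad\Longrightarrow\quad\Big|I_t-\sup_{s\le t}(-\xi_s)^+\Big|\le2\delta.
\end{equation}
Indeed $I_t\ge-\xi_s-\delta$ for $s\le t$. For the upper bound, consider the last time before $t$ at which $Y\le\delta$.

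Suppose first that $\kappa m\to0$, so that $\theta=0$. Then $Y\ge-\kappa m$. By (\ref{balance}) and (\ref{tails}), $\E\int_0^T1_{\{Y>\delta\}}\dd I=O(\eps^{-1}e^{-\alpha\delta/\kappa})$, which tends to $0$. The result follows from (\ref{semi}) and (\ref{skor}). From now on $\lim\kappa m>0$, and $\beta$ is a bound for $B(x)$.

\emph{First step: replacing $h_1$ by $R$.} Let $\zeta:=T\wedge\inf\{t:Y_t<-\kappa m/2\}$. Before time $\zeta$ the mean queue length is at least $m/2$. Since $G\le CBe^{-\alpha\bar x}$ by (\ref{tails}), both $G(x)$ and $\E\int_0^\zeta G(\widehat X_t)\dd t$ are $O(e^{-\alpha m/2})$. Dynkin's formula for $H$, together with (\ref{LH}) and (\ref{sizes}), gives
\begin{equation}\label{dissip}
\eps^{-1}\E\int_0^\zeta\Delta(\widehat X_t)\dd t\le4G(x)+O\big(m(\eta+e^{-\alpha m/2})\big)\longrightarrow0.
\end{equation}
Set $\widetilde I_t:=\eps^{-1}\int_0^tR(\widehat X_s)\dd s$. The coordinate $s_k$ jumps at rate at most $n(dh_k+h_{k+1})$. So the bracket of the martingale part of $\kappa G(\widehat X_t)$ is $O(\int_0^tG(\widehat X_s)\dd s)$. By (\ref{LG}) and Doob's inequality,
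\begin{equation}\label{replace}
\sup_{t\le\zeta}\big|\widetilde I_t-I_t-\kappa G(\widehat X_t)\big|\longrightarrow0\quad\text{in probability}.
\end{equation}
By Lemma~\ref{lem-D}, the set $\Lambda$ of times $t\le T$ with $D(\widehat X_t)>D_\beta$ has mean Lebesgue measure $O(\eps^3)$. As $R$ is bounded, the contribution of $\Lambda$ to $\widetilde I$ tends to $0$.

\emph{Second step: the case $\theta>0$.} By (\ref{semi}), the event $\{\inf_{t\le T}Y_t\ge-L\}$ has probability close to $1$ when $L$ is large. On this event, $\zeta=T$ eventually. Let $\beta',\delta>0$. Use (\ref{R-sharp}) at the times where $B\le\beta'$, and (\ref{R-rough}) at the other times outside $\Lambda$. With (\ref{dissip}) we obtain, on this event,
$$\int_0^T\big|\eps^{-1}R(\widehat X_t)-ap(Y_t)\big|\dd t\le C'\Big(\delta+\int_0^T1_{\{B(\widehat X_t)>\beta'\}}\dd t\Big)+o(1)$$
in probability, where $C'$ does not depend on $\beta'$ or $\delta$. The last integral has mean $O(1/\beta')$ by (\ref{balance}). Hence the left side tends to $0$ in probability.

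For fixed $t$ we have $G(\widehat X_t)\to0$ in probability, so (\ref{replace}) gives $I_t-\int_0^tap(Y_s)\dd s\to0$. This convergence is uniform on $[0,T]$, because $I$ is monotone and $\sup_tp(Y_t)$ is tight. In particular $I_T$ is tight. The result follows from (\ref{semi}) and the continuity of $Z$ with respect to its driving path.

\emph{Third step: the case $\theta=0$.} Now $\kappa\to0$, so $\widetilde I-I\to0$ uniformly on $[0,\zeta]$. Outside $\Lambda$, (\ref{R-rough}) gives
$$R/\eps\le C'(\Delta/\eps+d^{-\delta/\kappa})\ \text{ if }Y_t>\delta,\qquad R/\eps\ge d^{\delta/\kappa}/C'\ \text{ if }Y_t<-\delta.$$
The first bound and (\ref{dissip}) show that $\int_0^\zeta1_{\{Y>\delta\}}\dd I\to0$ in probability.

If $Y$ goes below $-2\delta$ in $[0,\zeta]$, there is an interval $(s,t)$ on which $Y<-\delta$ and for which
$$I_t-I_s\le(t-s)-(N_t-N_{s-})-\delta.$$
By the asymptotic equicontinuity of $N$, the length $t-s$ is bounded below, outside an event of arbitrarily small probability. The second bound then forces $I_t-I_s\to\infty$, whereas the right side is tight. Hence $\PP(\inf_{t\le\zeta}Y_t<-2\delta)\to0$ for every $\delta>0$. In particular $\PP(\zeta=T)\to1$, and we conclude with (\ref{semi}) and (\ref{skor}).
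\end{proof}

\subsection{Survival of the additional customer}

Let $f\ge0$ be continuous and nondecreasing, with at most exponential growth. Define
$$K_Tf(y):=\begin{cases}\E_y\big[f(Z_T)\exp\int_0^Tap'(Z_s)\dd s\big]&\text{if }\theta>0,\\[1mm]\E_y\big[f(Z_T);\ \min_{s\le T}Z_s>0\big]&\text{if }\theta=0.\end{cases}$$
Let $F$ be a primitive of $f$. Differentiating $Z_T$ pathwise shows that the function $U_\infty(y):=\E_yF(Z_T)$ is $C^1$, with $U_\infty'=K_Tf$. This is the classical intertwining between a diffusion and its derivative (see e.g.\ \cite{BJ14}).

\begin{pro}\label{pro-survival}
For admissible initial states with limit $y$, we have $\E_x[f(Y_T);\tau>t_*]\to K_Tf(y)$.
\end{pro}

\begin{proof}
The function $y(\cdot)$ is $(\kappa/n)$-Lipschitz, and $nt_*(\kappa/n)^2\to\nu T$. By Lemma~\ref{lem-conc} and tightness, each exponential moment of $Y_T$ stays bounded for admissible states. So Proposition~\ref{pro-limit} gives $U(x):=\E_xF(Y_T)\to U_\infty(y)$. For the same reason it is enough to find the limit of
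$$u(x):=\E_x[\widetilde f(Y_T);\tau>t_*],\qquad\text{where }\widetilde f(z):=\frac n\kappa\big(F(z+\kappa/n)-F(z)\big).$$
By Lemma~\ref{lem-coupling}(ii) and the symmetry of $U$, we have $U(x'+e_i)-U(x')=\frac\kappa nu(x'^{(i)})$ for any state $x'$. By Lemma~\ref{lem-coupling}(iii), this increment is at least $\frac\kappa nu(x)$ if $x'\ge x$ and $x_i'\ge x_1$. It is at most $\frac\kappa nu(x)$ if $x'\le x$ and $x_i'\le x_1$. (For $i\ne1$, first reset $x_1'$ to $x_1$, and then exchange the coordinates $1$ and $i$.)

Let $\delta>0$ be small. If $\theta>0$, let $S$ be a set of $\lceil\delta n\rceil$ indices and $j:=1$. If $\theta=0$, let $S:=\{1,\ldots,n\}$ and $j:=\lceil\delta/\kappa\rceil$. In both cases $\kappa j|S|/n\to\delta$. Let $x^+$ and $x^-$ be obtained from $x$ by replacing $x_i$, for $i\in S$, by $x_i\vee x_1$ and $x_i\wedge x_1$ respectively. Summing the increments gives
$$U(x^-)-U\big((x^--j1_S)^+\big)\le\frac{\kappa j|S|}n\,u(x)\le U(x^++j1_S)-U(x^+).$$
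Since $|x_i^\pm-x_1|\le|x_i-x_1|$, the function $B$ is bounded at these four states. By the Cauchy--Schwarz inequality, $\limsup|y(x^\pm)-y|=O(\sqrt\delta)$.

If $\theta>0$ or $y>\delta$, the truncation at zero changes $y(\cdot)$ by $o(1)$, according to (\ref{tails}). The four states are then admissible along a subsequence. So every limit point of $u(x)$ lies between two difference quotients of $U_\infty$, taken within $O(\sqrt\delta)$ of $y$, and we let $\delta\to0$. If $\theta=y=0$, only the upper bound is needed, since $K_Tf(0)=0$.
\end{proof}

\subsection{Spectral analysis of the limit operator}

Set $b:=ap-1$ if $\theta>0$, and $b:=-1$ if $\theta=0$. We define $\Gamma$, $A$ and $y_0$ as follows.
\begin{itemize}
\item If $\theta<\infty$, let $\cS:=-\nu\partial_y^2+b^2/(4\nu)-b'/2$. It acts on $L^2(\R)$ if $\theta>0$, and on $L^2(0,\infty)$ with Dirichlet condition if $\theta=0$. Set $\Gamma:=\inf\mathrm{spec}\,\cS$, $A:=1/(2\nu)$ and $y_0:=1$.
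\item If $\theta=\infty$, let $y_*$ be the zero of $b$. Set $\Gamma:=A:=-b'(y_*)$ and $y_0:=y_*-2$.
\end{itemize}
The potential of $\cS$ has a positive infimum and tends to $1/(4\nu)$ at $+\infty$. So in all cases
\begin{equation}\label{Gamma-A}
0<\Gamma\le A-\nu A^2.
\end{equation}

\begin{lem}\label{lem-K}
Let $w(y):=e^{Ay^+}$ and $f_0(y):=\min(1,(y-y_0)^+)$. There is $C_2$ such that, for all $T\ge1$ and $y\ge0$, we have $K_Tw(y)\le C_2Te^{-\Gamma T}w(y)$. Moreover
$$\liminf_{T\to\infty}T^{-1}\ln\min_{[y_0,y_0+1]}K_Tf_0\ge-\Gamma.$$
\end{lem}

\begin{proof}
If $\theta=\infty$, then $Z$ is deterministic and moves monotonically towards $y_*$. Let $\phi$ be a primitive of the smooth function $-(\Gamma+b')/b$. Then $K_Tf(y)=f(Z_T)e^{\phi(y)-\phi(Z_T)-\Gamma T}$. Both assertions follow, since $\phi-\ln w$ is bounded on every right half-line.

Let $\theta<\infty$, and set $\mu(y):=\exp(\frac1{2\nu}\int_0^yb)$. By Girsanov's formula, $K_Tf=\mu^{-1}e^{-T\cS}(\mu f)$. The function $\mu w$ is bounded above, and it is bounded away from $0$ on $[0,\infty)$. The kernel of $e^{-T\cS}$ is positive and continuous in the interior of the domain, and it is dominated by the Gaussian kernel. Hence
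$$e^{-T\cS}1(y)\le\|e^{-\cS}(y,\cdot)\|_2\,e^{-\Gamma(T-1)}\,\|1_{[y-T^2,y+T^2]}\|_2+\PP(\sqrt{2\nu}\,|W_T|>T^2),$$
which gives the first assertion.

Next let $\chi\ge0$ be Lipschitz, compactly supported in the interior of the domain, and such that $\|\chi\|_2=1$. Both $e^{-\cS}(\mu f_0)$ and $e^{-\cS}(y,\cdot)$, for $y\in[y_0,y_0+1]$, dominate a fixed positive multiple of $\chi$. By Jensen's inequality, for some $c>0$ and all $T\ge2$,
$$K_Tf_0(y)\ge c\,\langle\chi,e^{-(T-2)\cS}\chi\rangle\ge c\,e^{-(T-2)\langle\chi,\cS\chi\rangle}.$$
The infimum of the quadratic form $\langle\chi,\cS\chi\rangle$ over such functions is $\Gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro-main}}\label{sub-proof}

We show that $\gamma_n(\lambda)/(\kappa\eps)$ and $\gamma_n^-(\lambda)/(\kappa\eps)$ both tend to $\Gamma$.

\emph{First step: contraction on balanced states.} Let $v(x):=\frac\kappa n\sum_i(x_i-m)^+$, so that
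\begin{equation}\label{v}
y(x)^+\le v(x)\le y(x)^++\kappa D(x).
\end{equation}
Let $X'$ be the coupled copy starting from the admissible state $m\mathbf1$. By Lemma~\ref{lem-coupling}(i), $v(X_{t_*})\le v(x)+v(X'_{t_*})$. The variables $v(X'_{t_*})$ are tight, by (\ref{v}) and Propositions~\ref{pro-balance} and~\ref{pro-limit}. By Lemma~\ref{lem-conc} their exponential moments stay bounded. So eventually
\begin{equation}\label{crude}
\forall x\in\N^n,\qquad\E_xe^{2Av(X_{t_*})}\le C_T^2\,e^{2Av(x)}
\end{equation}
for some constant $C_T$. We claim that there is $C_3$, \emph{independent of $T$ and $\beta$}, such that
\begin{equation}\label{fine}
\limsup\ \sup_{B(x)\le\beta}e^{-Av(x)}\,\E_x\big[e^{Av(X_{t_*})};\tau>t_*\big]\le C_3Te^{-\Gamma T}.
\end{equation}

Take any sequence of states with $B(x)\le\beta$. The probability of $\{\kappa D(X_{t_*})>D_1\}$ tends to $0$, by Lemma~\ref{lem-D} if $\theta>0$, and by (\ref{balance}) and (\ref{tails}) if $\theta=0$. By (\ref{crude}) and the Cauchy--Schwarz inequality, this event contributes $o(1)$ to (\ref{fine}). In view of (\ref{v}), and up to the factor $e^{AD_1}$, it remains to bound
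$$\E_x[w(Y_T);\tau>t_*]\,/\,w(y(x)).$$
If $y(x)<0$, replace $x$ by $x+j\mathbf1$, where $j$ is chosen so that $y(x+j\mathbf1)\in[0,1]$. This increases the numerator, and it multiplies the denominator by at most $e^A$. So we may assume that $y(x)\to y\in[0,\infty]$.

If $y<\infty$, the bound follows from Proposition~\ref{pro-survival} and Lemma~\ref{lem-K}. Let $y=\infty$. The variable $I_T$ is a nonincreasing function of the initial state. Compare $x$ with $(x-j\mathbf1)^+$, where $y(x)-\kappa j\in[L,L+1]$. By (\ref{tails}) these states are admissible along a subsequence. Since $\ell_T\to0$ in probability as $L\to\infty$, Proposition~\ref{pro-limit} shows that $I_T\to0$ in probability under $\PP_x$. By (\ref{semi}) and Lemma~\ref{lem-conc}, $\E_xw(Y_T)/w(y(x))$ then tends to $e^{(\nu A^2-A)T}$. This is at most $e^{-\Gamma T}$ by (\ref{Gamma-A}), and (\ref{fine}) is proved.

\emph{Second step: lower bound on the rate.} Let $\delta\in(0,1)$ and define the weight
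$$V:=e^{(1-\delta)Av}B^\delta,\qquad\text{so that }1\le V(x)\le Ce^{C|x|}.$$
By H\"older's inequality and (\ref{balance}),
$$\frac{\E_x[V(X_{t_*});\tau>t_*]}{V(x)}\le\Big(e^{-Av(x)}\E_x\big[e^{Av(X_{t_*})};\tau>t_*\big]\Big)^{1-\delta}\Big(\frac{C_1}{B(x)}+e^{-c_1t_*}\Big)^\delta.$$
If $B(x)\le\beta$, then (\ref{fine}) shows that this is eventually at most $\varrho_T:=(2C_3Te^{-\Gamma T})^{1-\delta}(C_1+1)^\delta$. If $B(x)>\beta$, then by (\ref{crude}) it is at most $C_T^{1-\delta}(C_1/\beta+e^{-c_1t_*})^\delta$. We fix $\beta$ so large that this is also eventually at most $\varrho_T$. By iteration, $\PP_x(\tau>kt_*)\le\varrho_T^kV(x)$ for all $x$ and $k$. Hence $\liminf\gamma_n^-(\lambda)/(\kappa\eps)\ge-T^{-1}\ln\varrho_T$. Letting $T\to\infty$ and then $\delta\to0$ gives the lower bound $\Gamma$.

\emph{Third step: upper bound on the rate.} Let $T$ be large, let $\varrho_T':=\min_{[y_0,y_0+1]}K_Tf_0$, and let
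$$\cG:=\{x:\ B(x)\le\beta,\ y(x)\ge y_0\}.$$
This set is nonempty for $\beta\ge2$. For $x\in\cG$, (\ref{balance}) gives
$$\PP_x(\tau>t_*,\ X_{t_*}\in\cG)\ge\E_x[f_0(Y_T);\tau>t_*]-C_1/\beta-e^{-c_1t_*}.$$
The expectation does not increase if $x$ is replaced by $(x-j\mathbf1)^+$, where $j\ge0$ and $y(x)-\kappa j\in[y_0,y_0+1]$. By Proposition~\ref{pro-survival}, it is therefore at least $\varrho_T'-o(1)$, uniformly on $\cG$. For $\beta$ large, we eventually get $\PP_x(\tau>kt_*)\ge(\varrho_T'/2)^k$ for all $x\in\cG$ and all $k$. Proposition~\ref{pro-tau} and Lemma~\ref{lem-K} then give $\limsup\gamma_n(\lambda)/(\kappa\eps)\le\Gamma$.

\emph{Fourth step: the value of $\Gamma$.} If $\theta=0$, then $\Gamma=1/4$ and $\kappa\eps=n\eps^2$.

If $\theta=\infty$, then $\Gamma=-(p'/p)(y_*)=1/\Theta(\log_d(a(d-1)))$. By periodicity, $\eps\Gamma\sim\eps/\Theta(\log_d((d-1)/\eps))$, which is the third line of (\ref{intro-sharp}).

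If $0<\theta<\infty$, translate the operator in (\ref{intro-sharp}) by $m$ and divide it by $\eps$. It becomes $\cS$ with $(\nu,a)$ replaced by $(1/(n\eps),d^{-m}/\eps)$. The two potentials are of order $1+p^2$, and their ratio tends to $1$ uniformly. So the ratio of the two quadratic forms tends to $1$ uniformly, and the bottom of the spectrum tends to $\Gamma$. \qed

\subsection{Phase transition and the case of two choices}

Let $\psi_-$ and $\psi_+$ be the minimum and the maximum of $1/\Theta$. Set $\Phi_\theta(\psi):=\theta/4$ if $\theta\le2\psi$, and $\Phi_\theta(\psi):=\psi-\psi^2/\theta$ otherwise.

\begin{cor}\label{cor-morse}
If $\eps\to0$ and $n\eps\to\theta\in(0,\infty)$, then every limit point of $\gamma_n(\lambda)/\eps$ belongs to $[\Phi_\theta(\psi_-),\Phi_\theta(\psi_+)]$.
\end{cor}

Thus, when the limiting spare capacity $\theta$ is at most $2\psi_-$, the model relaxes asymptotically as fast as one server of speed $n$. When $\theta>2\psi_+$, it relaxes strictly more slowly. If $p$ were exactly exponential, $\cS$ would have a Morse potential. The test functions below are modelled on the ground state for that potential.

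\begin{proof}
Let $\chi_s(y):=e^{sy}\mu(y)$, with $\mu$ as in the proof of Lemma~\ref{lem-K}. A computation gives
$$\cS\chi_s=\big(s-s^2/\theta+ap\,(-p'/p-s)\big)\chi_s.$$
For $s:=\min(\psi_-,\theta/2)$, the positive function $\chi_s$ satisfies $\cS\chi_s\ge\Phi_\theta(\psi_-)\chi_s$. Hence $\Gamma\ge\Phi_\theta(\psi_-)$. If $\psi_+<\theta/2$, then $\chi_{\psi_+}$ belongs to the form domain of $\cS$, and its Rayleigh quotient is at most $\Phi_\theta(\psi_+)$. Otherwise use $\Gamma\le\theta/4$, which is (\ref{Gamma-A}).
\end{proof}

\begin{ex}[Two choices]
The $j$-th Fourier coefficient of $\Theta\ln d$ is $\int_0^\infty u^{\mathrm it}e^{-u}\dd u$, with $t:=2\pi j/\ln d$. It equals $1$ for $j=0$, and it has modulus $(\pi t/\sinh\pi t)^{1/2}\ne0$ otherwise. So $\Theta$ is never constant, and $\gamma_n(\lambda)/\eps$ keeps oscillating when $\eps\to0$ and $n\eps\to\infty$. For $d=2$ the oscillation is very small: these coefficients give $|\psi_\pm/\ln2-1|<10^{-5}$. Hence, with a relative error below $10^{-5}+o(1)$ as $\eps\to0$, uniformly in $n$,
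$$\gamma_n(\lambda)\approx\begin{cases}n\eps^2/4&\text{if }n\eps\le2\ln2,\\ \eps\ln2-(\ln2)^2/n&\text{if }n\eps>2\ln2.\end{cases}$$
\end{ex}

\end{document}
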